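\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{im}}
\newcommand{\back}{\operatorname{back}}
\newcommand{\fwd}{\operatorname{fwd}}

\title{The Clebsch-Gordan problem for clannish algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We decompose the point-wise tensor product of any two indecomposable modules over a clannish algebra. The result holds in every characteristic and for every clannish algebra whose relations are preserved by this product, and it gives a closed formula for each multiplicity. It contains Herschend's solution for string algebras as the case without special loops. We also determine the representation ring and the tensor ideals.
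\end{abstract}

\section{Introduction}

Clannish algebras were introduced by Crawley-Boevey \cite{CB} in his work on a problem of Gelfand concerning Harish-Chandra modules. They generalise string algebras \cite{BR} by admitting special loops, each subject to a quadratic equation with two distinct roots, and they include the skewed-gentle algebras of \cite{GP}. Their indecomposable modules are again strings and bands, but these may now be symmetric. A symmetric band is parametrised by a pair of operators instead of a single automorphism.

Representations of a quiver can be tensored vertex by vertex and arrow by arrow. The Clebsch-Gordan problem asks for the indecomposable summands of such a product. For a single loop it goes back to Aitken \cite{Ai}; see \cite{II,DH} for other ground fields. Herschend solved it for quivers of type $\tilde{\mathbb A}$, $\mathbb A$, $\mathbb D$ and $\mathbb E_6$ \cite{H1,H2,H3}, and then for all string algebras \cite{H4}. That paper is the closest predecessor of the present one. Later, Kinser and Schiffler \cite{KS} treated projective representations of acyclic quivers, and Kinser \cite{K2} studied representation rings of rooted trees. Tambara \cite{T} computed the representation ring of two idempotents, but for a different tensor product. We know of no earlier solution for clannish algebras.

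The tensor product preserves the equation of a special loop exactly when its two roots form a multiplicatively closed set, that is, when the equation is $\eps^2=\eps$ or $\eps^2=1$. We solve the problem for all clannish algebras with such loops, in any combination. We divide the indecomposables into two classes. The \emph{discrete} ones are the strings and certain nilpotent symmetric bands, and the remaining bands are \emph{continuous}. The solution, Theorem \ref{CG}, has the following form.
\begin{itemize}
\item Continuous summands occur only in the product of two continuous bands of the same shape. They are given by explicit rules in terms of Jordan blocks.
\item The multiplicity of each discrete summand is an explicit alternating sum of products of weighted counts of walks.
\item For asymmetric strings and bands, the summands can be read off from a directed fibre product (Corollary \ref{fibre}). Unlike for string algebras, a product of two strings may contain bands.
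\end{itemize}
Theorem \ref{ring} then describes the representation ring, and Theorem \ref{ideals} the tensor ideals.

The proof in \cite{H4} rests on the fact that arrows act on strings by partial bijections of a basis. An idempotent loop does not act in this way, and the tensor product of the standard bases does not exhibit a decomposition. We use instead Kinser's multiplicative rank functor \cite{K1}, evaluated along words. Ranks are converted into multiplicities by inclusion and exclusion, as for zigzag modules in \cite{KM} and in the spirit of \cite{H4,KS}. The main new step is Proposition \ref{straight}, which removes the non-combinatorial terms of the idempotents along any word. It uses Crawley-Boevey's natural orientation of special letters.

Our tensor product is the one attached to the defining quiver, special loops included. The Gabriel quiver of a clannish algebra gives a different product, which we do not treat. In particular we do not solve the problem for path algebras of type $\tilde{\mathbb D}$.

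\section{Preliminaries}\label{prelim}

The field $\Bbbk$ is algebraically closed, of any characteristic. Modules are finite dimensional, but algebras need not be.

Let $Q$ be a finite quiver in which some loops are called \emph{special} and all other arrows \emph{ordinary}. Each special loop is either \emph{idempotent} or \emph{involutive}, the latter being allowed only if $\operatorname{char}\Bbbk\ne2$. Let $\mathcal Z$ be a set of paths of length at least two, none of which begins or ends with a special loop or contains the square of one. Let $\Lambda$ be the quotient of $\Bbbk Q$ by $\mathcal Z$, by $\eps^2=\eps$ for the idempotent loops, and by $\eps^2=1$ (at its vertex) for the involutive loops. We assume that $\Lambda$ is \emph{clannish}:
\begin{enumerate}
\item At most two arrows start, and at most two end, at each vertex.
\item For each ordinary arrow $a$ there is at most one arrow $b$ such that $ba$ is a path not in $\mathcal Z$, and at most one such that $ab$ is a path not in $\mathcal Z$.
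\end{enumerate}
The tensor product of two $\Lambda$-modules is given by $(M\otimes M')(\xi)=M(\xi)\otimes M'(\xi)$ for every vertex or arrow $\xi$.

Following the choice of signs in \cite[\S2.4]{BC}, we give each vertex two \emph{sides}. To these we assign the special loops at the vertex, and the heads and tails of ordinary arrows at it. A side carrying a special loop carries nothing else and is called \emph{special}. Any other side carries at most one head and at most one tail, and if it carries both then the composite of the two arrows is in $\mathcal Z$.

An ordinary or idempotent arrow $a$ gives two \emph{letters}: the direct letter $a$, which moves along the arrow, and the inverse letter $a^{-1}$, which moves against it. An involutive loop gives one letter $\eps=\eps^{-1}$. A \emph{word} $w$ is a sequence of vertices $v_i$, indexed by a finite interval of $\mathbb Z$ or by $\mathbb Z$, and joined by letters. At each \emph{position} $i$, one side of $v_i$ is used towards the left and the other towards the right. Words are read from left to right, and $w^{-1}$ is the reversed word. A finite word is \emph{symmetric} if $w=w^{-1}$; its middle letter is then involutive.

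A word $w$ and a module $M$ define a representation $w^*M$ of a linear quiver. It has $M(v_i)$ at position $i$, and the map $M(a)$ points right for a letter $a$ and left for $a^{-1}$. The orientation of involutive letters is immaterial.

Let $F$ be a point-wise finite dimensional representation of a finite or infinite linear quiver. A \emph{section} of $F$ is a family $m_i\in F_i$ compatible with all maps, and a \emph{cosection} is a compatible family $\phi_i\in F_i^*$. The scalar $\phi_i(m_i)$ does not depend on $i$. Let $\rho(F)$ be the space of sections modulo those that pair to zero with all cosections. This is the rank functor of \cite{K1}.

\begin{lem}\label{rank}
The functor $\rho$ preserves direct sums, and tensoring sections induces an isomorphism $\rho(F)\otimes\rho(F')\cong\rho(F\otimes F')$.
\end{lem}
\begin{proof}
Every $F$ is a direct sum of interval representations (see \cite{Bo} for the infinite case). The functor $\rho$ takes the value $\Bbbk$ on the full interval and $0$ on all others. The tensor product of two interval representations is the one supported on the intersection.
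\end{proof}

Put $\rho_w(M)=\rho(w^*M)$ and $r_w(M)=\dim\rho_w(M)$. The symmetries of $w$ act on $\rho_w(M)$, compatibly with Lemma \ref{rank}. The \emph{signature} of an involution is the dimension of its $(+1)$-eigenspace minus that of its $(-1)$-eigenspace. For symmetric $w$, let $\tau_w(M)$ be the signature of the reflection on $\rho_w(M)$. Then $r_w$ and $\tau_w$ are additive and multiplicative in $M$.

Finally, let $J_\lambda(s)$ be the Jordan block of size $s$ with eigenvalue $\lambda$. For $\lambda,\mu\neq0$ write
\[
J_\lambda(s)\otimes J_\mu(t)\cong\bigoplus_{j=0}^{\min(s,t)-1}J_{\lambda\mu}(l_j),\qquad l_0\ge l_1\ge\cdots .
\]
In characteristic zero $l_j=s+t-1-2j$ \cite{Ai}. In positive characteristic the $l_j$ are computed in \cite{II}. As in \cite{H4}, we treat these numbers as known.

\section{Methods}\label{methods}

We first describe strings and bands by graphs. Consider a finite connected graph $P$ whose vertices lie over vertices of $Q$, and so have two sides each. Its edges are of three kinds.
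\begin{itemize}
\item An \emph{ordinary edge} is an arrow over an ordinary arrow of $Q$. It occupies the corresponding sides of its tail and head.
\item A \emph{link} over a special loop $\eps$ joins two distinct vertices and occupies the $\eps$-side of both.
\item A \emph{mirror} over $\eps$ is attached to a single vertex and occupies its $\eps$-side.
\end{itemize}
Each side is occupied at most once, and each special side exactly once. A \emph{walk} leaves each vertex through the side opposite to the one by which it arrived. On passing a mirror, it returns to the same vertex through the same side. The \emph{ray} of a vertex on a given side is the sequence of letters read by the maximal walk leaving through that side. In rays, special letters are recorded without direction.

We call $P$ a \emph{shape} if no walk follows a path in $\mathcal Z$, and no two vertices over the same vertex of $Q$ have the same pair of rays. A shape is determined by the two rays at any one of its vertices. It is either a cycle or a line with at most two mirrors. Lines with at most one mirror are \emph{string shapes}, and the others are \emph{band shapes}.

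Give a letter the value $-1$ if it is ordinary and inverse, and $+1$ if it is ordinary and direct. Give special letters, and the blanks after the end of a ray, the value $0$. Rays starting on a given side of a vertex of $Q$ are determined by their sequences of values, and we order them lexicographically.

Suppose that a vertex $z$ of $P$ has a special side. Let $\fwd(z)$ be its ray on that side with the first letter deleted, and let $\back(z)$ be its other ray. These two rays are equal exactly when the edge on that side is a mirror. Otherwise we call $z$ the \emph{source} of its link if $\back(z)<\fwd(z)$, and the \emph{target} if $\back(z)>\fwd(z)$. Each link has one source and one target. This is the natural orientation of \cite{CB,BC}.

If $P$ is a cycle, put $A_P=\Bbbk[T,T^{-1}]$ and choose one ordinary edge of $P$. Otherwise let $A_P$ be the algebra with one generator for each mirror, subject only to the equation of the corresponding special loop. Fix $c\in\Bbbk\setminus\{0,1\}$. For an $A_P$-module $V$, define the $\Lambda$-module $M(P,V)$ by placing a copy $V_x$ of $V$ at each vertex $x$ of $P$, with the following action.
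\begin{itemize}
\item Ordinary edges act as the identity, except that the chosen edge of a cycle acts as $T$.
\item Mirrors act as the corresponding generators of $A_P$.
\item An involutive link interchanges its two copies of $V$.
\item An idempotent link with source $x$ and target $y$ acts by
\[
\eps(m_x)=cm_x+m_y,\qquad \eps(m_y)=(1-c)(cm_x+m_y)\qquad(m\in V).
\]
\end{itemize}

For the rest of this section let $M=M(P,V)$. Let $M^\circ$ be the representation of $Q$ obtained by letting idempotent links act instead by $m_x\mapsto m_y\mapsto0$. In general $M^\circ$ is not a $\Lambda$-module. For an idempotent loop $\eps$ we have
\begin{equation}\label{hg}
M(\eps)=h\,M^\circ(\eps)\,g,
\end{equation}
where $g(m_y)=m_y+(1-c)m_x$ and $h(m_y)=m_y+cm_x$ for each link $x\to y$ over $\eps$, and $g$ and $h$ fix the other summands.

Number the two sides of each vertex $v$ of $Q$. Order the vertices of $P$ over $v$ by interleaving their two rays, letter by letter, and comparing the results lexicographically. Denote this total order by $\prec$. An endomorphism of $M(v)$ is \emph{lowering} if it maps each $V_q$ into $\bigoplus_{p\prec q}V_p$. It is \emph{unitriangular} if it is the identity plus a lowering map.

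For a link $x\to y$, the rays $\back(x)<\back(y)$ differ one letter earlier than the other two rays do. Hence $x\prec y$, and the maps $g$ and $h$ in \eqref{hg} are unitriangular.

A \emph{lift} of a word $w$ is a walk $\gamma$ in $P$ that spells $w$. Here an idempotent link spells $\eps$ from source to target and $\eps^{-1}$ in the other direction, while a mirror spells both. A lift is determined by any one of its vertices $\gamma(i)$. A lift of a single letter is called a \emph{step}. Reading the maps of $M^\circ$ along $\gamma$ gives a representation $\gamma^*V$ with $V$ at every position. Its maps are invertible, except possibly at idempotent mirrors.

\begin{lem}\label{extend}
Let $i$ be a position of $w$, and let $p\prec q$ lie over $v_i$. For at least one of the two halves of $w$ starting at $i$, every linear map $f:V_q\to V_p$ extends to an endomorphism of $w^*M^\circ$ on that half, all of whose components are lowering.
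\end{lem}
\begin{proof}
Since $p\prec q$, there are a side and a number $d\geq1$ with the following property.
\begin{itemize}
\item[$(*)$] The rays of $p$ and $q$ on this side first differ in the $d$-th letter, and the ray of $p$ is the smaller. Their other rays agree in the first $d-1$ letters.
\end{itemize}
We extend $f$ through this side, one letter at a time. Let $\ell$ be the next letter, read away from $i$. If $p$ has an $\ell$-step, let $p'$ be its end and $a_p$ its linear map, and similarly for $q$. We claim:
\begin{enumerate}
\item If $\ell$ is direct or involutive and $p$ has an $\ell$-step, then $q$ has one and $a_q$ is invertible.
\item If $\ell$ is inverse and $q$ has an $\ell$-step, then $p$ has one and $a_p$ is invertible.
\end{enumerate}
For ordinary letters this follows from the order on rays, and for involutive letters it is clear. Let $\ell$ be idempotent, so that $d>1$. If $p$ is not a target then, after truncation to $d-1$ letters,
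\[
\back(q)=\back(p)\le\fwd(p)<\fwd(q),
\]
so $q$ is a source. Thus $p$ is a target or $q$ is a source. This gives both claims.

Take the next component to be $a_pfa_q^{-1}$ in case 1 and $a_p^{-1}fa_q$ in case 2. It is a map $V_{q'}\to V_{p'}$. If neither case applies, take all further components to be zero. The required square commutes, because different vertices have steps with different ends.

In cases 1 and 2 the rays in $(*)$ begin with the same letter. So $p',q'$ satisfy $(*)$ on the onward side with $d-1$ in place of $d$, and their backward rays agree in the first $d$ letters. Hence $p'\prec q'$, and we can continue.
\end{proof}

\begin{pro}\label{straight}
For every word $w$ there is an isomorphism $\psi:w^*M\to w^*M^\circ$ all of whose components are unitriangular.
\end{pro}
\begin{proof}
For finite $w$ we use induction on the length. Length zero is trivial, and length one follows from \eqref{hg}. Otherwise choose an interior position $i$, and isomorphisms $\psi'$ and $\psi''$ as required on the left and right halves of $w$ at $i$.

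By Lemma \ref{extend}, the space of lowering endomorphisms of $M(v_i)$ is a direct sum $\mathfrak n'\oplus\mathfrak n''$ of sums of blocks $\operatorname{Hom}(V_q,V_p)$, where $\mathfrak n'$ extends to the left and $\mathfrak n''$ to the right. There are $a\in\mathfrak n'$ and $b\in\mathfrak n''$ with
\[
\psi''_i(\psi'_i)^{-1}=(1+b)(1+a).
\]
Indeed, this equation can be solved block by block, in order of increasing distance between $p$ and $q$. Extend $1+a$ and $1+b$ to unitriangular automorphisms of the two halves of $w^*M^\circ$. Then $(1+a)\psi'$ and $(1+b)^{-1}\psi''$ agree at $i$, and together they give $\psi$.

For infinite $w$, the solutions on the windows $[-n,n]$ form an inverse system of non-empty finite dimensional affine spaces. The images of the restriction maps stabilise, so the inverse limit is non-empty.
\end{proof}

Write $r(\gamma^*V)=\dim\rho(\gamma^*V)$. A lift of a symmetric word is called \emph{symmetric} if its middle step is a mirror. In that case let $\tau(\gamma^*V)$ be the signature of the reflection on $\rho(\gamma^*V)$.

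\begin{cor}\label{count}
We have $\rho_w(M)\cong\bigoplus_\gamma\rho(\gamma^*V)$, where $\gamma$ runs through the lifts of $w$. In particular
\[
r_w(M)=\sum_\gamma r(\gamma^*V).
\]
If $w$ is symmetric, then
\[
\tau_w(M)=\sum_{\gamma\text{ symmetric}}\tau(\gamma^*V).
\]
If $w$ has only one lift, the isomorphism respects all symmetries of $w$.
\end{cor}
\begin{proof}
The representation $w^*M^\circ$ is a direct sum indexed by the maximal lifts of subwords of $w$, and $\rho$ kills the summands belonging to proper subwords. Proposition \ref{straight} now gives the isomorphism.

Let $\theta$ be a symmetry of $w$. Transported by $\psi$, its action on $\rho(w^*M^\circ)$ becomes $\chi\theta$, where $\chi$ is induced by a unitriangular automorphism of $w^*M^\circ$. If there is only one lift $\gamma$, then $\chi$ preserves the pairing of sections and cosections supported on $\gamma$, so $\chi=1$.

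If $\theta$ is the reflection of a symmetric word, then $1+\chi$ intertwines the involutions $\theta$ and $\chi\theta$. It is invertible, since $\chi$ is unipotent and $\operatorname{char}\Bbbk\ne2$. So the two signatures agree. Finally, $\theta$ interchanges the non-symmetric lifts in pairs, and these contribute signature zero.
\end{proof}

\section{Band parameters}\label{param}

In this section we list the indecomposable $A_P$-modules and compute what is needed about them. For a string shape they are one-dimensional. We write $\Bbbk$ if there is no mirror, and $\Bbbk_a$ if the mirror acts by the scalar $a$. For a cycle they are the Jordan blocks $J_\lambda(s)$ with $\lambda\ne0$. From now on, let $P$ have two mirrors $\eps$ and $\eta$, and put $T=\eps\eta$.

Suppose that both mirrors are involutive. Then $A_P$ is the group algebra of the infinite dihedral group. Let $H_\lambda(s)\cong H_{1/\lambda}(s)$ be the module induced from the $\langle T\rangle$-module $J_\lambda(s)$. For $\lambda,a\in\{\pm1\}$ let $E_\lambda(s,a)$ be $\Bbbk[x]/(x^s)$, where $T$ acts as $\lambda(1+x)/(1-x)$ and $\eps$ as $f(x)\mapsto af(-x)$. Then $H_\lambda(s)$ is indecomposable for $\lambda\ne\pm1$, while
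\[
H_\lambda(s)=E_\lambda(s,1)\oplus E_\lambda(s,-1)\qquad(\lambda=\pm1).
\]
Every module is a summand of an induced one, so these are all the indecomposables. The signatures of $\eps$ and $\eta$ on $E_\lambda(s,a)$ are $a$ and $a\lambda$ if $s$ is odd. They vanish if $s$ is even, and they vanish on $H_\lambda(s)$.

Now suppose that $\eps$ is idempotent. Put $\eps'=\eta$ if $\eta$ is idempotent. If $\eta$ is involutive, put $\eps'=\eta\eps\eta$; we call this the \emph{mixed} case. The scalar $1$ is called \emph{critical}, and in the mixed case so is $-1$. For a module $V$, let $U\subset\eps V$ be the Fitting component on which $T$ is invertible, and put
\[
K=\eps V\cap\eps'V,\qquad C=\{\phi\in V^*\mid\phi\eps=\phi=\phi\eps'\}.
\]
Then $K\subset U$, and restriction embeds $C$ in $U^*$. Both subspaces are spanned by eigenvectors of $T$ with critical eigenvalues. We call such a quadruple $(U,T,K,C)$ a \emph{marked automorphism}.

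A \emph{marked block} has $U=\Bbbk[x]/(x^s)$ and $T=\lambda(1+x)$ with $\lambda\neq0$. The space $K$ is zero or the socle, and $C$ is zero or spanned by evaluation at $0$. The \emph{marks} $a=\dim K$ and $b=\dim C$ are zero unless $\lambda$ is critical.

\begin{pro}\label{two}
Every marked automorphism is a direct sum of marked blocks. If $\eps$ is idempotent, the indecomposable $A_P$-modules are the following.
\begin{enumerate}
\item The one-dimensional modules with $\eps=\eps'=0$. We write $O$, or $O^\pm$ in the mixed case, where $\eta=\pm1$.
\item For idempotent $\eta$, the modules $N_k^\zeta$ with $k\ge1$ and $\zeta\in\{\eps,\eta\}$. They have a basis $m_1,\dots,m_k$ lying alternately in the images of the two idempotents, with $m_1\in\zeta V$. The other idempotent maps $m_i$ to $m_{i+1}$, where $m_{k+1}=0$.
\item In the mixed case, the modules $N_k=\eps V\oplus\eps'V$ with $k\geq1$ and $T|_{\eps V}=J_0(k)$.
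\item One module $V_\lambda(s;a,b)$ for each marked block. Its dimension is $2s+1-a-b$ if $\lambda$ is critical, and $2s$ otherwise. In the mixed case, the signature of $\eta$ on it is $\lambda(a+b-1)$ if $\lambda$ is critical, and $0$ otherwise.
\end{enumerate}
\end{pro}
\begin{proof}
On the generalised eigenspace of a critical $\lambda$, consider the maps $K\to U$, $T-\lambda$ and $U\to C^*$. The composite of $T-\lambda$ with each of the other two is zero. So we have a module over a string algebra without bands. The strings in which $K\to U$ is injective and $U\to C^*$ is surjective are the marked blocks. This proves the first statement, by \cite{BR}.

Put $W=\eps V\oplus\eps'V$. Let $\alpha:W\to V$ be the sum map, and let $\beta(m)=(\eps m,\eps'm)$. The diagonal entries of $\Theta=\beta\alpha$ are identities, and the other two entries form a representation of the oriented $2$-cycle. In the mixed case everything is $\eta$-equivariant, and $\eta$ identifies both of these entries with $T|_{\eps V}$.

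Conversely, any factorisation $W\to V\to W$ of such a matrix $\Theta$, equivariant in the mixed case, makes $V$ an $A_P$-module. By elementary linear algebra, a factorisation is determined by $\ker\alpha\subset\ker\Theta$ and $\im\beta\supset\im\Theta$, up to summands of type 1, and all choices of these subspaces occur. In the mixed case the same holds equivariantly, by Maschke's theorem.

Now $\ker\alpha\cong K$ and $(\im\beta)^\perp\cong C$. Also $\ker\Theta$ and $(\im\Theta)^\perp$ are the fixed spaces of $\eps\eps'$ in $U$ and $U^*$, and $\eps\eps'$ acts on $U$ as $T$, or as $T^2$ in the mixed case. So, up to summands of type 1, a module amounts to a marked automorphism together with a nilpotent representation of the $2$-cycle (a nilpotent operator in the mixed case). On the nilpotent part $\Theta$ is invertible. This gives the list.

If $V$ has no summand of type 1, then $[V]=[\im\alpha]+[\im\beta]-[\im\Theta]$ in the Grothendieck group of vector spaces, or of $\langle\eta\rangle$-modules in the mixed case. For a marked block $\dim W=2s$, and $\eta$ has signature zero on $W$. If $\lambda$ is not critical, $\Theta$ is invertible. If $\lambda$ is critical, its kernel and cokernel are lines, on which $\eta$ acts as $-\lambda$ in the mixed case. The formulae in 4 follow.
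\end{proof}

An indecomposable $A_P$-module $V$, and likewise $M(P,V)$, is called \emph{discrete} if $P$ is a string shape or $V$ is of type 1, 2 or 3 above. Otherwise it is \emph{continuous}. The next lemma makes the terms in Corollary \ref{count} explicit.

\begin{lem}\label{weights}
Let $P$ be any shape, and let $\gamma$ be a finite lift that passes idempotent mirrors $n$ times.
\begin{enumerate}
\item If $n=0$, then $r(\gamma^*V)=\dim V$. For symmetric $\gamma$, the number $\tau(\gamma^*V)$ is the signature of the middle mirror on $V$.
\item Suppose that $n>0$ and that all $n$ passages have the same direction. Then $r(\gamma^*V)$ is the rank of the corresponding alternating product of $n$ idempotents $\eps,\eps'$. This rank is $a$ for $\Bbbk_a$, and $s$ for $V_\lambda(s;a,b)$. It is $0$ for $O$ and $O^\pm$, and $\max(k-n+1,0)$ for $N_k$. For $N_k^\zeta$ it is the number of $i\le k-n+1$ such that $m_i$ is fixed by the factor applied first.
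\item Suppose that the direction changes. Then $r(\gamma^*V)=0$ for discrete $V$. For $V_\lambda(s;a,b)$ it is $a$ if there is a single change from direct to inverse, $b$ if there is a single change from inverse to direct, and $ab\,\delta_{s,1}$ if there are several changes. For symmetric $\gamma$ we then have $\tau(\gamma^*V)=\lambda\, r(\gamma^*V)$.
\end{enumerate}
\end{lem}
\begin{proof}
Contract the invertible maps of $\gamma^*V$. What remains is a line of $n$ maps, alternately $\eps$ and $\eps'$. This gives 1 and 2.

At an interior sink every section lies in $K$, and at an interior source every cosection lies in $C$. Conversely, elements of $K$ and $C$ give constant sections and cosections. Hence a single change gives $\rho\cong K$ or $\rho\cong C^*$. If there are several changes, choose a source $j$ and a sink $i$ joined by a directed path. Then $\phi_j(m_j)=\phi_j(m_i)$ with $\phi_j\in C$ and $m_i\in K$. So $r(\gamma^*V)$ is the rank of the pairing $C\times K\to\Bbbk$. In all these cases the reflection acts through $\eta$, which is the scalar $\lambda$ on $K$ and on $C$.
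\end{proof}

For a band shape $P$, let $\Phi(V)$ be the marked automorphism of $V$ if $P$ has an idempotent mirror, and $V$ itself otherwise. Thus $\Phi$ kills the discrete summands of $V$ and determines the continuous ones. Marked automorphisms are tensored component-wise.

Define a commutative product $*$ on continuous modules by the following rules, in which $0\le j<\min(s,t)$:
\begin{align*}
J_\lambda(s)*J_\mu(t)&=\textstyle\bigoplus_jJ_{\lambda\mu}(l_j),\\
H_\lambda(s)*H_\mu(t)&=\textstyle\bigoplus_j\big(H_{\lambda\mu}(l_j)\oplus H_{\lambda/\mu}(l_j)\big),\\
H_\lambda(s)*E_\mu(t,a)&=\textstyle\bigoplus_jH_{\lambda\mu}(l_j),\\
E_\lambda(s,a)*E_\mu(t,a')&=\textstyle\bigoplus_jE_{\lambda\mu}(l_j,(-1)^jaa'),\\
V_\lambda(s;a,b)*V_\mu(t;a',b')&=\textstyle\bigoplus_jV_{\lambda\mu}(l_j;a_j,b_j).
\end{align*}
In the last rule all marks are zero except $a_0=aa'$ and $b_e=bb'$. Here $e=0$ if $l_0=s+t-1$, which always holds in characteristic zero, and $e=1$ otherwise.

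\begin{pro}\label{star}
For continuous $V$ and $V'$ we have $\Phi(V*V')\cong\Phi(V)\otimes\Phi(V')$.
\end{pro}
\begin{proof}
The first rule is the definition of the $l_j$, and the next two follow from the projection formula for induced modules. For the last two, identify the tensor product with $A=\Bbbk[x,y]/(x^s,y^t)$.

In the fourth rule, $T$ acts as $\lambda\mu(1+z)/(1-z)$ with $z=(x+y)/(1+xy)$. So $A$ is a sum of modules $E_{\lambda\mu}(l_j,\pm1)$. We have $A/zA=\Bbbk[y]/(y^{\min(s,t)})$, and $\eps$ acts on $y^j$ by $(-1)^jaa'$. The image of $\ker z^l$ in $A/zA$ is spanned by the tops of the summands of length at most $l$. It is also an ideal, and so it is spanned by the $y^j$ with $l_j\le l$. Comparing consecutive values of $l$ gives the signs.

In the fifth rule, $T=\lambda\mu(1+z)$ with $z=x+y(1+x)$. After a change of the variable $y$ we may assume $z=x+y$. If $K\neq0$, it is the socle of $A$. It then lies in the non-zero ideal $z^{l_0-1}A$, and so it marks a block of size $l_0$. If $C\ne0$, it is spanned by evaluation at the origin. It then vanishes on the proper ideal $\ker z^{l_0-1}$, and so it too marks a block of size $l_0$.

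The two marks lie on the same block if and only if $z^{l_0-1}f$ spans the socle for some unit $f$. This means that $z^{l_0-1}$ lies in the socle, that is, $l_0-1=s+t-2$. Otherwise they lie on different blocks, and in particular $l_1=l_0$.
\end{proof}

\section{Clannish algebras}

We use the classification of \cite{CB} in the explicit form given in \cite[Main Theorem]{BC}.

\begin{thm}\label{class}
Let $P$ run through the isomorphism classes of shapes, and $V$ through the isomorphism classes of indecomposable $A_P$-modules. Then the modules $M(P,V)$ form a complete and irredundant list of the indecomposable $\Lambda$-modules.
\end{thm}

The strings and bands of \cite{BC} are the words read by the maximal walks in our shapes. The theorem there requires invertible special loops, so we apply it to the generators $\eps-c$ in place of the idempotent loops. This does not alter the ideal generated by $\mathcal Z$, because the two arrows flanking a special loop in a zero relation have their product in $\mathcal Z$.

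We first detect the continuous summands of a module.

\begin{pro}\label{Phi}
For each band shape $P$ there is a functor $\Phi_P$ on $\Lambda$-modules that preserves direct sums and tensor products, and satisfies
\[
\Phi_P(M(P,V))\cong\Phi(V),\qquad \Phi_P(M(P',V'))=0\quad\text{for }P'\not\cong P.
\]
\end{pro}
\begin{proof}
Let $w$ be the word spelled by a maximal walk $\gamma$ in $P$, with all idempotent mirrors read as direct letters. A lift of $w$ determines both rays at its vertices. So $\gamma$ is the only lift of $w$ to any shape.

Let $\Phi_P(M)$ be $\rho_w(M)$ with the action of the translation by one period. If $P$ has two involutive mirrors, use instead the reflections in two consecutive mirrors. By Corollary \ref{count}, this vanishes on modules of other shapes, and on $M(P,V)$ it is $\rho(\gamma^*V)$. The latter is $V$ if there is no idempotent mirror, and $(U,T)$ otherwise. It remains to supply the marks in the second case.

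Let $\bar u$ be the segment of $w$ between a passage through $\eps$ and the next passage through an idempotent mirror, say $\tilde\eps$. Put
\[
\kappa=\eps\,\bar u\,\tilde\eps^{-1},\qquad \kappa'=\eps^{-1}\bar u\,\tilde\eps .
\]
Restrict a section of $\kappa^*M$ to $\bar u$. Its two end terms are fixed by the adjacent idempotents, so repeated reflection extends it to a section of $w^*M$. Conversely, the restriction to $\bar u$ of a cosection of $w^*M$ extends to $\kappa$. We therefore obtain a natural map $\rho_\kappa(M)\to\rho_w(M)$, compatible with tensor products. Let $K_P(M)$ be its image. Dually, let $C_P(M)$ be the image of $\rho_{\kappa'}(M)^*\to\rho_w(M)^*$. By Lemma \ref{rank}, both preserve direct sums and tensor products.

Now let $M=M(P,V)$, and let $i$ be the first position of $\bar u$. We claim that every lift $\delta$ of $\kappa$ satisfies $\delta(i)\preceq\gamma(i)$. Consider the rays that start at the two ends of $\delta|_{\bar u}$ and run through it. They have the form $A=\bar u\tilde\eps A'$ and $B=\bar u^{-1}\eps B'$. Neither end vertex is a source for the adjacent outer letter of $\kappa$, so $B'\le A$ and $A'\le B$. Hence $A\le(\bar u\tilde\eps\bar u^{-1}\eps)A$, and by iteration
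\[
A\le(\bar u\tilde\eps\bar u^{-1}\eps)^\infty,\qquad \eps B'\le\eps(\bar u\tilde\eps\bar u^{-1}\eps)^\infty .
\]
The left-hand sides are the rays of $\delta(i)$, and the right-hand sides are those of $\gamma(i)$. This proves the claim.

Apply Proposition \ref{straight} to $\kappa$ and to $w$. Then $\rho_\kappa(M)$ is spanned by sections whose $i$-th terms lie in $\bigoplus_{p\preceq\delta(i)}V_p$ and have as leading component the $i$-th term of a section of $\delta^*V$. Likewise $\rho_w(M)^*$ is spanned by cosections whose $i$-th terms vanish on $V_p$ for $p\prec\gamma(i)$ and agree on $V_{\gamma(i)}$ with cosections of $\gamma^*V$. So the lifts with $\delta(i)\prec\gamma(i)$ contribute nothing to $K_P(M)$, and the lift with $\delta(i)=\gamma(i)$ contributes exactly $\eps V\cap\eps'V=K$.

For lifts of $\kappa'$ all the inequalities are reversed, and the dual argument gives $C_P(M)=C$.
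\end{proof}

We turn to the discrete summands. For functions $r$ on finite words and $\tau$ on symmetric words, put
\[
\Delta r(w)=\sum_{\alpha,\beta}(-1)^{|\alpha|+|\beta|}\,r(\alpha w\beta),\qquad
\Delta\tau(w)=\sum_\alpha(-1)^{|\alpha|}\,\tau(\alpha w\alpha^{-1}).
\]
Here $\alpha$ and $\beta$ are either empty or single letters, and the sums run over all choices that give words.

Let $P$ be a line, and let $u$ be the word spelled by walking once from one end to the other without passing a mirror. If there is just one mirror, $u$ is to end there. We need the following further words.
\begin{itemize}
\item If $P$ has two idempotent mirrors, $\omega_k^\zeta$ is spelled by the walk that traverses $P$ from end to end $k+1$ times. The $k$ mirrors in between are read as direct letters, the first of them being $\zeta$.
\item In the mixed case, let $u$ end at $\eta$. Put $\omega_0=u\eta u^{-1}$ and $\omega_k=(\omega_0\eps)^k\omega_0$.
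\end{itemize}
To each discrete module $Y=M(P,V)$ we attach a word $w_Y$ and a number $\mu_Y(r,\tau)$ by the following table.
\[
\begin{array}{l|l|l|l}
\text{mirrors of }P&V&w_Y&\mu_Y(r,\tau)\\\hline
\text{none}&\Bbbk&u&\Delta r(u)\\\hline
\text{one idempotent}&\Bbbk_1&u\eps u^{-1}&\Delta r(u\eps u^{-1})\\
&\Bbbk_0&u&\Delta r(u)+\Delta r(u\eps u^{-1})\\\hline
\text{one involutive}&\Bbbk_{\pm1}&u\eps u^{-1}&\frac12(\Delta r\pm\Delta\tau)(u\eps u^{-1})\\\hline
\text{two idempotent}&N_k^\zeta&\omega_k^\zeta&\Delta r(\omega_k^\zeta)\\
&O&u&\Delta r(u)+\sum_{k\geq1,\,\zeta}\Delta r(\omega_k^\zeta)\\\hline
\text{mixed}&N_k&\omega_k&\Delta r(\omega_k)\\
&O^\pm&\omega_0&\frac12(\Delta r\pm\Delta\tau)(\omega_0)+\sum_{k\ge1}\Delta r(\omega_k)
\end{array}
\]
Let $\mathcal W$ be the set of the words $w_Y$.

\begin{pro}\label{mult}
Let $X$ be a direct sum of discrete modules, and put $r(w)=r_w(X)$ and $\tau(w)=\tau_w(X)$. Then $Y$ occurs in $X$ with multiplicity $\mu_Y(r,\tau)$. Moreover, $\Delta r$ and $\Delta\tau$ vanish on every word $w$ such that neither $w$ nor $w^{-1}$ is in $\mathcal W$.
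\end{pro}
\begin{proof}
By additivity we may assume that $X=M(P,V)$ is indecomposable. A lift of $\alpha w\beta$ restricts to a lift of $w$, and is determined by that restriction. So by Corollary \ref{count}, $\Delta r(w)$ is a sum over the lifts $\gamma$ of $w$. The term of $\gamma$ is the alternating sum of the ranks of its extensions by at most one step at each end.

Suppose that the side following one end of $\gamma$ is occupied by an edge other than an idempotent mirror. Then exactly one letter extends $\gamma$ at that end, and it adds an isomorphism to $\gamma^*V$. So the ranks cancel in pairs. The same cancellation applies to $\Delta\tau$. Hence only the \emph{complete} lifts contribute, namely those in which each end faces an empty side or an idempotent mirror.

The rays at the vertices of a complete lift are determined by $w$, since the walk stops at an empty side and retraces itself at a mirror. Therefore a word has at most one complete lift, among all shapes. The words in the table have complete lifts to their own shapes, so $\mu_Y(r,\tau)=0$ unless $Y$ has shape $P$. Up to reversal, every other complete lift passes idempotent mirrors in both directions. It contributes nothing, by Lemma \ref{weights}. This proves the last assertion.

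For the words of $P$ in the table, Lemma \ref{weights} gives the following values.
\begin{itemize}
\item With no mirror, $\Delta r(u)=1$.
\item With one idempotent mirror and $V=\Bbbk_a$, we get $\Delta r(u\eps u^{-1})=a$ and $\Delta r(u)=1-2a$.
\item With one involutive mirror and $V=\Bbbk_a$, we get $\Delta r(u\eps u^{-1})=1$ and $\Delta\tau(u\eps u^{-1})=a$.
\item With two idempotent mirrors, only extensions by direct letters contribute to $\Delta r(\omega_k^\zeta)$. It therefore counts the maximal chains of basis vectors $m_i$ that have length $k$ and start in $\zeta V$. So it is $1$ on $N_k^\zeta$ and $0$ otherwise. Further, $\Delta r(u)$ is $1$ on $O$, and $k-2k+(k-1)=-1$ on $N_k^\zeta$.
\item In the mixed case, for $k\ge1$, the same argument shows that $\Delta r(\omega_k)$ is $1$ on $N_k$ and $0$ otherwise. On $O^\pm$ we get $\Delta r(\omega_0)=1$ and $\Delta\tau(\omega_0)=\pm1$. On $N_k$ we get $\Delta r(\omega_0)=2k-4k+2(k-1)=-2$ and $\Delta\tau(\omega_0)=0$.
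\end{itemize}
Substituting these values in the table gives $\mu_Y(r,\tau)=1$ if $Y\cong X$, and $0$ otherwise.
\end{proof}

We can now solve the Clebsch-Gordan problem.

\begin{thm}\label{CG}
Let $M=M(P,V)$ and $M'=M(P',V')$ be indecomposable $\Lambda$-modules, where isomorphic shapes are taken to be equal. Put $D=M(P,V*V')$ if $P=P'$ and both modules are continuous, and $D=0$ otherwise. Define
\[
r(w)=r_w(M)\,r_w(M')-r_w(D),\qquad \tau(w)=\tau_w(M)\,\tau_w(M')-\tau_w(D),
\]
where each term is the weighted count of lifts given by Corollary \ref{count} and Lemma \ref{weights}. Then
\[
M\otimes M'\;\cong\;D\oplus\bigoplus_{Y\text{ discrete}}\mu_Y(r,\tau)\,Y .
\]
\end{thm}
\begin{proof}
By Propositions \ref{star} and \ref{Phi}, the modules $M\otimes M'$ and $D$ have isomorphic images under $\Phi_{P''}$ for every band shape $P''$. By Theorem \ref{class}, they therefore have the same continuous summands. All indecomposable summands of $D$ are continuous, so $M\otimes M'\cong D\oplus X$ with $X$ a sum of discrete modules. By Lemma \ref{rank}, $r_w(X)=r(w)$ and $\tau_w(X)=\tau(w)$. Now apply Proposition \ref{mult}.
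\end{proof}

The theorem also applies to every quotient of $\Lambda$ by further zero relations and commutativity relations. Indeed, the modules over such a quotient form a full subcategory closed under summands and tensor products. This includes the special biserial algebras defined by such relations.

For shapes without mirrors the answer can be drawn. The \emph{directed fibre product} $P\times P'$ has as vertices the pairs $(x,x')$ lying over the same vertex of $Q$. Two edges $x\to y$ and $x'\to y'$ over the same ordinary or idempotent arrow give one edge $(x,x')\to(y,y')$. Two links over the same involutive loop give two edges, one for each way of matching their ends.

For $w\in\mathcal W$ with shape $P$, define a module $S_w=S_{w^{-1}}$ as follows.
\begin{itemize}
\item If $w=w_Y$ with $Y$ of type $\Bbbk$, $\Bbbk_0$ or $O$, then $S_w=Y$.
\item $S_{u\eps u^{-1}}$ is the sum of the two strings of shape $P$.
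\item $S_{\omega_k^\zeta}=M(P,N_k^\zeta\oplus O)$.
\item $S_{\omega_k}=M(P,N_k\oplus O^+\oplus O^-)$, where $N_0=0$.
\end{itemize}

\begin{cor}\label{fibre}
Suppose that $P$ and $P'$ have no mirrors. Every component $L$ of $P\times P'$, other than the diagonal when $P=P'$ is a cycle, is a line spelling a word $w_L\in\mathcal W$ in one of its two directions. Summing over these components,
\[
M\otimes M'\cong D\oplus\bigoplus_L(\dim V\cdot\dim V')\,S_{w_L}.
\]
\end{cor}
\begin{proof}
A cyclic component gives vertices of $P$ and $P'$ with equal rays. So it is the diagonal of $P\times P$.

A walk in $P\times P'$ spelling $w$ is a pair of lifts of $w$. Hence $r(w)$ is $\dim V\cdot\dim V'$ times the number of such walks in the lines $L$, and $\tau=0$. It follows that $\Delta r(w)$ is the same multiple of the number of such walks that traverse a whole line. A line with a symmetric word is counted twice. Proposition \ref{mult} shows that $w_L$ or its reverse is in $\mathcal W$, and the table gives the stated summands.
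\end{proof}

If there are no special loops, every $S_{w_L}$ is the string of shape $L$, and Corollary \ref{fibre} is \cite[Theorem 3]{H4}.

\begin{exmp}
Let $Q$ have an arrow $a:1\to2$ and idempotent loops $\eps$ at $1$ and $\eta$ at $2$. Let $M$ be the string with word $\eps\, a\,\eta\, a^{-1}\eps\, a\,\eta$, of dimension vector $(4,4)$. All its links point to the right. The directed fibre product of its shape with itself consists of the diagonal, two lines $\eps a\eta$, four lines $a$, and four isolated vertices over each vertex of $Q$. Hence
\[
M\otimes M\cong M\oplus2S_{\eps a\eta}\oplus4S_a\oplus4S_1\oplus4S_2,
\]
where $S_i$ is the simple module at $i$ on which the loop acts as zero. The module $S_a$ has $a=1$ and $\eps=\eta=0$, and it is a symmetric band. So the strings do not span an ideal, or even a subring, of the representation ring.
\end{exmp}

\section{Representation ring}

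Let $R(\Lambda)$ be the split Grothendieck ring of $\Lambda$-modules. It need not have an identity. By Theorem \ref{CG}, the discrete modules span an ideal $I$.

For $w\in\mathcal W$, let $R_w$ be the representation ring $\mathbb Z[C_2]$ of the group of order two if $w$ is symmetric, and $\mathbb Z$ otherwise. Then $\rho_w$ induces a ring morphism $R(\Lambda)\to R_w$. For a band shape $P$, let $R_P$ be the ring whose basis is the set of continuous $A_P$-modules and whose product is $*$.

\begin{thm}\label{ring}
The functors $\rho_w$ and $\Phi_P$ induce ring isomorphisms
\[
I\cong\bigoplus_{w\in\mathcal W}R_w,\qquad R(\Lambda)/I\cong\bigoplus_{P\text{ band shape}}R_P .
\]
If $\operatorname{char}\Bbbk=0$, then $R(\Lambda)$ has no non-zero nilpotent elements.
\end{thm}
\begin{proof}
The second isomorphism follows from Theorem \ref{CG}.

For $X\in I$ and $w\in\mathcal W$, let $\Delta_wX\in R_w$ be the element of dimension $\Delta r(w)$ and, if $w$ is symmetric, of signature $\Delta\tau(w)$. The formulae in the table are unitriangular in these elements. So by Proposition \ref{mult}, $X\mapsto(\Delta_wX)_w$ is an isomorphism of abelian groups $I\to\bigoplus_w R_w$.

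Suppose that $\Delta_{w'}X=0$ for all $w'\ne w$ in $\mathcal W$. By Lemma \ref{weights}, $r$ and $\tau$ vanish on all sufficiently long words. By downward induction on the length, using the last assertion of Proposition \ref{mult}, they vanish on all words other than $w^{\pm1}$ that are at least as long as $w$. Moreover $\rho_wX=\Delta_wX$. There are only finitely many words of each length. So $(\rho_w)_w$ differs from $(\Delta_w)_w$ by a unitriangular transformation, and it too is bijective.

Now let $\operatorname{char}\Bbbk=0$. The rings $R_w$ are reduced, so it suffices to show that each $R_P$ is reduced. For a cycle, $R_P$ is a polynomial ring over the group ring $\mathbb Z[\Bbbk^\times]$, by \cite{DH}, and this is reduced. In the other cases, forgetting everything except the invertible operator $T$ gives a morphism to that ring. We add further morphisms to the reduced ring $\mathbb Z[\{\pm1\}][x,x^{-1}]$.
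\begin{itemize}
\item For two involutive mirrors, send $H_\lambda(s)$ to $0$ and $E_\lambda(s,a)$ to $a[\lambda]\sum_{j=0}^{s-1}(-1)^jx^{s-1-2j}$.
\item Otherwise, for each non-zero $(a_0,b_0)\in\{0,1\}^2$, send $V_\lambda(s;a,b)$ to $[\lambda]x^{s-1}$ if $a\ge a_0$ and $b\ge b_0$, and to $0$ if not.
\end{itemize}
Since $l_j=s+t-1-2j$, the rules for $*$ show that these maps are multiplicative. Together with the first morphism they are jointly injective.
\end{proof}

\section{Tensor ideals}

A \emph{tensor ideal} is a class of modules closed under isomorphisms, direct sums, direct summands, and tensoring with arbitrary modules. Every tensor ideal is the sum of the ideals $\mathcal N(M)$ generated by its indecomposable members $M$. So it is enough to describe these.

\begin{thm}\label{ideals}
Let $M=M(P,V)$ be indecomposable.
\begin{enumerate}
\item A discrete module $Y$ lies in $\mathcal N(M)$ if and only if $r_{w_Y}(M)\ne0$.
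\item A continuous module lies in $\mathcal N(M)$ if and only if $M$ is continuous and the module is $M(P,V')$, where $V'$ is a summand of $V*V''$ for some continuous $V''$.
\end{enumerate}
In characteristic zero, the condition on $V'$ always holds if $P$ has no idempotent mirror. For $V=V_\lambda(s;a,b)$ and $V'=V_\mu(t;a',b')$, it holds exactly when $a'=b'=0$, or when $a'\le a$, $b'\le b$ and $t\ge s$.
\end{thm}
\begin{proof}
The modules killed by $r_{w_Y}$ form a tensor ideal, and it does not contain $Y$. So the condition in 1 is necessary.

Conversely, let $Z=Y$ if $w_Y$ is not symmetric. If $w_Y$ is symmetric, let $Z$ be the sum of the two modules with this word. By Lemma \ref{weights}, $r_w(Z)=0$ for all words $w$ longer than $w_Y$. In the symmetric case also $\tau_{w_Y}(Z)=0$. The module $M\otimes Z$ is a sum of discrete modules. By Proposition \ref{mult}, the multiplicity of $Y$ in it is $r_{w_Y}(M)\,r_{w_Y}(Z)$, halved in the symmetric case. This is positive if $r_{w_Y}(M)\neq0$.

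Statement 2 follows from Theorem \ref{CG}, since each ring $R_P$ has a one-dimensional module as its identity.

Let $\operatorname{char}\Bbbk=0$. If $P$ has no idempotent mirror, then $*$ is the tensor product of representations of a group, and the trivial representation is a summand of $V\otimes V^*$. So every $V'$ occurs. For marked blocks, the rule for $*$ places all marks on the largest block, whose size is at least $s$. So the stated condition is necessary. For sufficiency, take $V''=V_{\mu/\lambda}(s+t-1;0,0)$ if $a'=b'=0$, and $V''=V_{\mu/\lambda}(t-s+1;a',b')$ otherwise.
\end{proof}

\end{document}
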